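\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\epsilon}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cC}{{\mathcal C}}

\begin{document}

\title{Formation of Taylor columns around moving bodies in a rotating ideal fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long time behavior of the flow generated by a rigid
body which is set in slow uniform motion in an unbounded rotating ideal
fluid. We prove that the solution to the linearized equations converges
to a Taylor column, and that the force on the body has a limit. Both are
given by a half-Laplacian equation with drift on the shadow of the body.
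Stewartson solved this problem for ellipsoids in 1952--53, by explicit
computation. Our result requires no symmetry. It applies to all smooth
convex bodies of positive curvature, to all convex polyhedra with no face
parallel to the axis of rotation, and to a class of nonconvex bodies.
\end{abstract}

\maketitle

\section{Introduction}

A body which moves slowly through a rotating fluid disturbs an entire
column of fluid parallel to the axis of rotation. The steady linear
inviscid equations explain why the flow is constant along the axis, but
they have infinitely many solutions, and they determine neither the
column nor the force on the body. The classical way to select a solution
is to start the body from rest and to let time tend to infinity. This
program goes back to Grace~\cite{Grace}, and was carried out by
Stewartson~\cite{St52}, \cite{St53} for spheres and ellipsoids. The aim
of this article is to prove that the limit exists, and to identify it,
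for bodies where no explicit solution is available.

We write $x=(y,z)\in\R^2\times\R$, and call the axis of rotation $e_3$
vertical. Vectors are split as $U=(U',U_3)$. We set $Jv=e_3\times v$, and
\[
\{f,g\}=J\nabla f\cdot\nabla g=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g,
\qquad \Lambda=(-\Delta_y)^{\frac12}.
\]
The space $\dot H^{\frac12}(\R^2)\subset L^4(\R^2)$ has the norm
$\|\Lambda^{\frac12}f\|_{L^2}$. For pairs $P=(P_+,P_-)$ of functions in
this space, $\|P\|$ and $(\cdot,\cdot)$ denote the product norm and inner
product. The bracket $\la\cdot,\cdot\ra$ is the bilinear duality pairing.

The body $K$ is the closure of a bounded open set with Lipschitz
boundary and outer normal $n$. The fluid occupies
$\Omega=\R^3\setminus K$. We choose units in which its density is $1$ and
its angular velocity is $\frac12$. At time $t=0$ the body is given the
velocity $U\in\R^3$ relative to the rotating frame, and this velocity is
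then maintained. After linearization in $U$, the Euler equations become
\begin{equation}\label{euler}
\partial_tu+Ju+\nabla p=0,\quad \operatorname{div}u=0\ \text{ in }\Omega,
\qquad u\cdot n=U\cdot n\ \text{ on }\partial K,\qquad u(0)=\nabla\phi .
\end{equation}
Here $\nabla\phi\in L^2(\Omega)$ is the potential flow produced by the
impulsive start. The force exerted by the fluid on the body is
\[
F(t)=-\int_{\partial K}p(t)\,n\,dS .
\]

We assume that each vertical line which meets $K$ does so in an interval.
More precisely,
\[
K=\{(y,z):\ y\in\bar D,\ h_-(y)\le z\le h_+(y)\},
\]
where the {\em shadow} $D\subset\R^2$ is a bounded open set with
Lipschitz boundary, $h_-<h_+$ in $D$, and $h_-=h_+$ on $\partial D$. The
rim of the body may be either rounded or sharp:

\bigskip

{\bf Case A:} $h_\pm=m\pm\sqrt a$, where $m,a\in C^\infty(\R^2)$,
$D=\{a>0\}$, and $\nabla a\ne0$ on $\{a=0\}$.

\bigskip

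{\bf Case B:} $h_\pm$ are Lipschitz functions on $\bar D$.

\bigskip

Case A contains every smooth convex body of positive curvature, in any
orientation. Indeed, near a point of the rim the Malgrange preparation
theorem provides a defining function of the form $(z-m(y))^2-a(y)$. Hence
$\frac12(h_++h_-)$ and $\frac14(h_+-h_-)^2$ extend smoothly across
$\partial D$, the latter with nonzero gradient. This case also contains
nonconvex bodies, for instance a slightly tilted solid torus. Case B
contains every convex polyhedron without vertical faces. In both cases
$\nabla h_\pm\in L^{\frac43}(D)$.

The limiting flow is described by two functions $P_+(y)$ and $P_-(y)$,
the pressures above and below the body. They solve
\begin{equation}\label{column}
\left\{
\begin{aligned}
&\pm\Lambda P_\pm+\{h_\pm,P_\pm\}=U_3-U'\cdot\nabla h_\pm &&\text{in }D,\\
&P_+=P_-,\qquad \Lambda(P_++P_-)=0&&\text{in }\R^2\setminus\bar D .
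\end{aligned}\right.
\end{equation}
In Case A the drift is unbounded, so we specify the meaning of these
equations. Let $\cH$ be the space of real pairs
$P\in\dot H^{\frac12}\times\dot H^{\frac12}$ with $P_+=P_-$ almost
everywhere outside $D$. A {\em test pair} is a real pair
$\psi_\pm\in C_c^\infty(\R^2)$ with $\psi_+-\psi_-\in C_c^\infty(D)$.
Since $D$ is Lipschitz, test pairs are dense in $\cH$, see
\cite[Theorem 3.29]{McLean}.

\begin{definition}
A pair $P\in\cH$ solves \eqref{column} if for all test pairs we have
\begin{equation}\label{weak}
\sum_\pm\Big(\la\Lambda P_\pm,\psi_\pm\ra\mp\int_DP_\pm\{h_\pm,\psi_\pm\}\,dy\Big)
=\sum_\pm\pm\int_D(U_3-U'\cdot\nabla h_\pm)\psi_\pm\,dy .
\end{equation}
\end{definition}

Let $O_+$, respectively $O_-$, be the set of points from which the
upward, respectively downward, vertical ray misses $K$. These open sets
cover $\Omega$, and their intersection is $(\R^2\setminus\bar D)\times\R$.
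The {\em Taylor column} associated to a solution $P$ is the distribution
in $\Omega$ given by
\begin{equation}\label{uinf}
u_\infty=(J\nabla P_\pm,\ \pm\Lambda P_\pm)\qquad\text{in }O_\pm .
\end{equation}
The two expressions agree in $O_+\cap O_-$, by the second line of
\eqref{column}. Our main result is as follows.

\begin{theorem}\label{main}
Let $K$ be as in Case A or Case B, and let $U\in\R^3$. Then
\eqref{column} has a unique solution $P\in\cH$. As $t\to\infty$, the
solution to \eqref{euler} satisfies
\begin{equation}\label{conv}
u(t)\to u_\infty\quad\text{in }{\mathcal D}'(\Omega),\qquad\qquad F(t)\to-RU,
\end{equation}
where the resistance matrix $R$ is defined by
\begin{equation}\label{res}
RU=\sum_\pm\pm\int_DP_\pm\,(-\nabla h_\pm,1)\,dy .
\end{equation}
Moreover $RU\cdot U=\|P\|^2>0$ for $U\neq 0$, and
$\frac12\|u(t)\|_{L^2}^2=(RU\cdot U)\,t+o(t)$.
\end{theorem}

No averaging in time is involved in \eqref{conv}. Convergence in
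$L^2_{loc}$ is false even for the sphere, where $u_\infty$ is not square
integrable near the cylinder $\partial D\times\R$. The theorem does not
cover bodies with vertical walls or with overhangs, and we make no claim
about the nonlinear equations.

For motion along the axis we obtain a sharp bound for the drag. It shows
in particular that the drag is not determined by the shadow.

\begin{corollary}\label{drag}
Let $K$ be as in Theorem~\ref{main}. Then
\[
R_{33}\le\frac83\Big(\frac{|D|}{\pi}\Big)^{\frac32}.
\]
If $D$ is a disc, then equality holds if and only if $K$ is a body of
revolution about a vertical axis.
\end{corollary}

The study of these flows began with Proudman~\cite{Proudman} and with the
experiments of Taylor~\cite{Ta22}, \cite{Ta23}. Grace~\cite{Grace}
approached the initial value problem for a sphere through power series in
time. Stewartson solved it with the Laplace transform, first for a sphere
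moving along the axis \cite{St52} and then for an ellipsoid \cite{St53}.
He found a steady limit and a nonzero drag, which for the unit sphere in
axial motion is the number $\frac83$ above. The method depends on the
fact that the class of ellipsoids is preserved by vertical dilations.
Explicit solutions are also known for the disc, see Morgan~\cite{Morgan}
and Greenspan~\cite[Chapter 4]{Greenspan}, and for the infinite circular
cylinder, see Bretherton~\cite{Bretherton}. To our knowledge, convergence
of the flow or of the force was previously known only in explicitly
solvable cases.

For other shapes there are formal asymptotic theories.
Moore-Saffman~\cite{MS} recovered Stewartson's axial drag for
axisymmetric bodies in a slightly viscous fluid. Thin obstacles were
studied by Stewartson-Cheng~\cite{SC} and Cheng-Johnson~\cite{CJ}, and a
related starting problem by Johnson~\cite{Johnson}. The vertical
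stretching which flattens the obstacle, and the resulting nonlocal
relation between pressure and vertical velocity, are familiar from this
literature.

Rigorous long time asymptotics for equations of a similar type were
obtained by Colin de Verdi\`ere-Saint-Raymond~\cite{CS},
Dyatlov-Wang-Zworski~\cite{DWZ} and Li-Wang-Wunsch~\cite{LWW}. These
articles treat two dimensional internal waves, or models for them, under
hypotheses on the rays at the forcing frequency. In our problem the
forcing is at frequency zero, where the characteristic cones collapse
onto the vertical direction.

The proof combines a weak local energy bound, resolvent estimates which
are uniform up to the spectrum, and the regularity of the resolvent at
zero frequency. For the wave equation this scheme, including the
commutation of vector fields with the resolvent, can be found in
Tataru~\cite{Tataru}. The main difficulty here is that on the spectrum
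the pressure solves a hyperbolic equation with an oblique boundary
condition, in a domain whose boundary may have characteristic points. We
never solve that problem. Instead we show, by elliptic estimates for
small positive values of the Laplace variable, that only a small fraction
of the work done by the body stays near it. Thus the inequality between
the radiated energy and the work is almost an equality. A harmonic
majorant, as in the classical boundary theory of bounded analytic
functions, then carries this information all the way to the spectrum.

The article is organized as follows. In Section~\ref{s:res} we introduce
the resolvent and compute the energy flux. In Section~\ref{s:axis} we
show that the flux stays bounded up to the imaginary axis.
Section~\ref{s:coord} contains a change of coordinates which flattens the
body, and Section~\ref{s:le} the local energy bound. In
Section~\ref{s:zero} we prove that the resolvent is H\"older continuous
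at zero in an averaged sense, and we identify its limit. In the last
section we invert the Laplace transform and prove Corollary~\ref{drag}.

\section{The resolvent and the energy flux}\label{s:res}

Let $\dot H^1(\Omega)=\{q\in L^6:\nabla q\in L^2\}$. Restrictions of
functions in $C_c^\infty(\R^3)$ are dense in this space. We denote by
$L^2_\sigma$ the orthogonal complement of $\nabla\dot H^1(\Omega)$ in
$L^2(\Omega;{\mathbb C}^3)$, and by $\Pi$ the orthogonal projection onto
$L^2_\sigma$. The divergence and boundary conditions in \eqref{euler}
mean that
\begin{equation}\label{div}
\int_\Omega u\cdot\nabla\psi\,dx=-\int_{\partial K}(U\cdot n)\psi\,dS,
\qquad\psi\in\dot H^1(\Omega),
\end{equation}
and $\phi\in\dot H^1(\Omega)$ is determined by \eqref{div} with
$u=\nabla\phi$. The operator $\cC=\Pi J$ on $L^2_\sigma$ is skew-adjoint
and has norm at most $1$. The unique solution $u\in C^1(\R;L^2)$,
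$p\in C(\R;\dot H^1)$ to \eqref{euler} is real, and is given by
\begin{equation}\label{ut}
\partial_tu=-e^{-t\cC}G,\qquad G=\Pi J\nabla\phi,\qquad\nabla p=-(1-\Pi)Ju .
\end{equation}
It grows at most linearly in time. For $\Re s>0$ we define
\[
v_s=s\int_0^\infty e^{-st}u\,dt=\nabla\phi-(s+\cC)^{-1}G,\qquad
q_s=s\int_0^\infty e^{-st}p\,dt-s\phi .
\]
These are holomorphic in $s$, with values in $L^2$ and $\dot H^1$. The
field $v_s$ satisfies \eqref{div} and $(s+J)v_s+\nabla q_s=0$, that is
\begin{equation}\label{vq}
v_s=\Big(\frac{(J-s)\nabla_yq_s}{1+s^2},\ -\frac{\partial_zq_s}{s}\Big).
\end{equation}
Hence $q_s$ and the components of $v_s$ solve
\begin{equation}\label{poincare}
(\partial_z^2+\kappa^2\Delta_y)w=0\quad\text{in }\Omega,\qquad
\kappa=s(1+s^2)^{-\frac12}.
\end{equation}
Since $1+s^{-2}\notin(-\infty,0]$, we have $\Re\kappa>0$. Thus
\eqref{poincare} is elliptic, and $q_s$ is smooth in $\Omega$.

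Fix any $L$ with $K\subset\{|z|<L\}$, and set
$\Omega^L=\Omega\cap\{|z|<L\}$. Implicit constants may depend on $K$, $U$
and $L$. We work with the three quantities
\[
P^s_\pm=q_s(\cdot,\pm L),\qquad Z(s)=\int_{\partial K}(U\cdot n)q_s\,dS,\qquad
N(s)=\Re s\int_{\Omega^L}|v_s|^2dx .
\]
The first two are holomorphic, with values in $\dot H^{\frac12}$ and
${\mathbb C}$. A Fourier transform in $y$ in \eqref{poincare} shows that
\begin{equation}\label{outgoing}
q_s(\cdot,z)=e^{-\kappa(|z|-L)\Lambda}P^s_\pm,\qquad\pm z\ge L .
\end{equation}

\begin{lemma}
For $\Re s>0$ we have
\begin{equation}\label{flux}
\Re Z(s)=\Re s\,\|v_s\|_{L^2(\Omega)}^2
=\Re\big((1+s^2)^{-\frac12}\big)\|P^s\|^2+N(s).
\end{equation}
\end{lemma}

\begin{proof}
As $J$ is skew, $\Re s\,|v_s|^2=-\Re(\nabla q_s\cdot\bar v_s)$.
Integrating over $\Omega$ and using \eqref{div} gives the first equality.
The integral over $\{\pm z>L\}$ equals
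$\pm\Re\la P^s_\pm,\overline{v_{s,3}(\cdot,\pm L)}\ra$. By \eqref{vq} and
\eqref{outgoing} we have
$\pm v_{s,3}(\cdot,\pm L)=(1+s^2)^{-\frac12}\Lambda P_\pm^s$, and the
second equality follows.
\end{proof}

\section{Resolvent bounds up to the imaginary axis}\label{s:axis}

In this section we fix $\lambda_0\in(0,1)$ and consider
\begin{equation}\label{range}
s=\e+i\lambda,\qquad0<\e\le1,\qquad|\lambda|\le\lambda_0 .
\end{equation}
For $\e=0$, \eqref{poincare} would be a wave equation with $z$ as the
time variable, and with speed $c(\lambda)=|\lambda|(1-\lambda^2)^{-\frac12}$.
This allows us to recover $v_s$ from $P^s$ in the regions which are not
hidden by the body. Let
\[
\Gamma_\pm=\{(y,z):\ |y|\le\pm c(\lambda_0)z\}.
\]

\begin{lemma}\label{visible}
Let $g\in C_c^\infty(\Omega^L;\R^3)$, and suppose that for one choice of
the sign $\operatorname{supp}g+\Gamma_\pm$ does not meet $K$. Set
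$g^\flat(y)=\int g(y,z)\,dz$. Then, uniformly in the range \eqref{range},
\[
\big|\la v_s,g\ra-\la(J\nabla P^s_\pm,\pm\Lambda P^s_\pm),g^\flat\ra\big|
\lesssim|s|\,\|P^s\|+\e\|v_s\|_{L^2}.
\]
\end{lemma}

\begin{proof}
By symmetry we take the upper sign. With $c=c(\lambda)$, let
\[
\psi(z)=\int_{-\infty}^z\frac{\sin(c(z-z')\Lambda)}{c\Lambda}\,g(z')\,dz',
\qquad(\partial_z^2-c^2\Delta_y)\psi=g .
\]
By finite speed of propagation $\psi$ is supported in
$\operatorname{supp}g+\Gamma_+\subset\Omega$. In $\{z\le L\}$ it has
compact support, and its derivatives are bounded uniformly in $\lambda$.
We integrate by parts in $\{z<L\}$. Using \eqref{poincare}, and the
relation $\partial_zv_s=-\kappa\Lambda v_s$ at $z=L$, we obtain
\[
\la v_s,g\ra=\la v_s(L),\,\partial_z\psi(L)+\kappa\Lambda\psi(L)\ra
-(\kappa^2+c^2)\int_{z<L}v_s\cdot\Delta_y\psi\,dx .
\]
The function $\kappa^2$ is smooth in the closure of the range
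\eqref{range}, and equals $-c^2$ when $\e=0$. So the last term is
$O(\e\|v_s\|_{L^2})$. In the first term we have
\[
\partial_z\psi(L)+\kappa\Lambda\psi(L)=g^\flat+O(|s|)\quad\text{in }\dot H^{\frac12},
\]
while by \eqref{vq} and \eqref{outgoing}
\[
v_s(L)=(J\nabla P_+^s,\Lambda P^s_+)+O(|s|\,\|P^s\|)\quad\text{in }\dot H^{-\frac12}.
\qedhere
\]
\end{proof}

Next we express the force in terms of the velocity away from the body.
Let $\chi\in C_c^\infty(\R^3)$ equal $1$ near $K$. For $V\in\R^3$ set
\[
W=\tfrac12\operatorname{curl}(\chi\,V\times x),\qquad
g_1=W-\nabla(\chi\,V\cdot x),\qquad g_2=JW-\nabla(\chi\,JV\cdot x).
\]
Then $W$ is divergence free and equals $V$ near $K$, while $g_1$ and
$g_2$ are supported in $\operatorname{supp}\nabla\chi$. We pair the
equations for $u$ and for $v_s$ with $W$, and use \eqref{div} for the
gradient terms. This yields
\begin{align}
-F(t)\cdot V&=\la\partial_tu,g_1\ra-\la u,g_2\ra+|K|\,U\cdot JV,\label{force}\\
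\int_{\partial K}(V\cdot n)q_s\,dS&=\la v_s,sg_1-g_2\ra-|K|\,U\cdot(s-J)V.\label{forces}
\end{align}

\begin{proposition}\label{bounded}
a) In the range \eqref{range} we have
\begin{equation}\label{unif}
|Z(s)|+\|P^s\|^2+\e\|v_s\|_{L^2}^2\lesssim1 .
\end{equation}
b) For each $g\in L^2(\Omega)$ there is $\varrho\in L^1(-1,1)$ so that
\begin{equation}\label{ac}
\la\partial_tu(t),g\ra=\int e^{i\lambda t}\varrho(\lambda)\,d\lambda,\qquad t\in\R .
\end{equation}
\end{proposition}

\begin{proof}
a) We take $V=U$ and $\chi=\chi_1(y/r)\chi_2(z)$. Here $\chi_1=1$ in the
unit disc, and $\chi_2\in C_c^\infty(-L,L)$ equals $1$ in an open
interval containing the heights of all points of $K$. A point
$x\in\operatorname{supp}\nabla\chi$ is higher than $K$, or is lower than
$K$, or satisfies $|y|\ge r$. If $r$ is large, depending on $\lambda_0$,
then in each case one of the cones $x+\Gamma_\pm$ misses $K$. This is an
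open condition on $x$. Hence, after a partition of unity,
Lemma~\ref{visible} applies to $g_1$ and $g_2$. In the range
\eqref{range} we have $\Re((1+s^2)^{-\frac12})\gtrsim1$, so
\eqref{forces} and \eqref{flux} give
\[
|Z(s)|\lesssim1+\|P^s\|+\e\|v_s\|_{L^2}\lesssim1+|Z(s)|^{\frac12}.
\]
Thus $Z$ is bounded, and the rest of \eqref{unif} follows from
\eqref{flux}.

b) Let $\mu$ be the spectral measure of $G$ for the selfadjoint operator
$i\cC$. By \eqref{ut} it suffices to show that $\mu$ is absolutely
continuous. Since $\nabla\phi\perp L^2_\sigma$, part (a) yields
\[
\mu([\lambda-\e,\lambda+\e])\le2\e^2\|(s+\cC)^{-1}G\|_{L^2}^2
\le2\e^2\|v_s\|_{L^2}^2\lesssim\e .
\]
As $\lambda_0<1$ is arbitrary, it only remains to exclude atoms at
$\pm1$. Suppose that $w\in L^2_\sigma$ and $\Pi Jw=\pm iw$. Comparing
norms we get $Jw=\pm iw$, so $w=(w_1,\mp iw_1,0)$. The extension of $w$
by zero is divergence free in $\R^3$. Then
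$(\partial_1\mp i\partial_2)w_1=0$ with $w_1\in L^2(\R^3)$, and $w=0$.
\end{proof}

\section{The stretched coordinates}\label{s:coord}

In this section and the next $s$ is real, $0<s\le s_0$, with $s_0$ small.
All functions are real, and all bounds are uniform in $s$. We use the
norm
\[
\|\psi\|_s^2=\int_\Omega s|\nabla_y\psi|^2+s^{-1}|\partial_z\psi|^2\,dx .
\]
By \eqref{vq}, for $\psi=q_s$ the integrand is comparable to $s|v_s|^2$.

To treat both cases together we extend $h_\pm$ to $\R^2$ in the form
\begin{equation}\label{split}
h_\pm=m_\pm\pm k ,
\end{equation}
where $m_\pm$ are compactly supported Lipschitz functions which agree
outside $D$. In Case B we take $k=0$. In Case A we modify $m$ and $a$
away from $\bar D$ so that $m$ and $a+1$ have compact support, and we
take $m_\pm=m$ and $k=\sqrt{\max(a,0)}$. We set
\[
\Omega_\pm=\{\pm(z-h_\pm(y))>0\},\qquad\Sigma=\R^3\setminus(\bar D\times\{0\}).
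\]
The coordinates in $\Sigma$ are $(y,\zeta)$, and
$\R^3_\pm=\{\pm\zeta>0\}$.

\begin{lemma}\label{coord}
There is a homeomorphism $T_s:\Sigma\to\Omega$, which is bi-Lipschitz
from $\R^3_\pm$ onto $\Omega_\pm$, with the following properties:

(i) For all measurable $E\subset\Sigma$, with $\Psi=\psi\circ T_s$,
\[
\int_{T_s(E)}s|\nabla_y\psi|^2+s^{-1}|\partial_z\psi|^2\,dx\approx\int_E|\nabla\Psi|^2\,dy\,d\zeta .
\]

(ii) The horizontal component of $T_s$ is uniformly Lipschitz in
$\R^3_\pm$.

(iii) $T_s^{-1}(\Omega^L)\subset\{|\zeta|\le Cs\}$.
\end{lemma}

\begin{proof}
The map $(y,\zeta)\mapsto(y,m_\pm(y)+\zeta/s)$ takes $\{\pm\zeta>sk\}$
onto $\Omega_\pm$, and has the three properties. This settles Case B. In
Case A it remains to find uniformly bi-Lipschitz maps from $\R^3_+$ onto
$\{\zeta>sk\}$ which do not decrease $\zeta$ and which fix
$(\R^2\setminus D)\times\{0\}$ pointwise. In $\R^3_-$ we then use their
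reflections.

Let $\varphi_t$ be the flow of $-\nabla a$. The map
$S(y,\zeta)=(\varphi_{\min(\zeta,1)}(y),\zeta)$ is a bi-Lipschitz
transformation of $\R^3_+$ which does not depend on $s$. For small $s$
the set $S^{-1}\{\zeta>sk\}$ contains $\{\zeta\ge1\}$, and for
$0<\zeta<1$ it is given by
\[
f(y,\zeta):=\zeta^2-s^2a(\varphi_\zeta y)>0 .
\]
We have $\partial_\zeta f=2\zeta+s^2|\nabla a|^2(\varphi_\zeta y)>0$. If
$y\notin D$ then $f>0$ for $\zeta>0$, and we set $\sigma(y)=0$. If
$y\in D$ then $f(y,\cdot)$ has a single zero $\sigma(y)\in(0,sk(y)]$. At
this zero
\[
\partial_\zeta f=(2s\sqrt a+s^2|\nabla a|^2)(\varphi_\zeta y)\gtrsim s^2,\qquad
|\nabla_yf|\lesssim s^2 ,
\]
because $\nabla a\ne0$ on $\partial D$. Hence $|\nabla\sigma|\lesssim1$
in $D$. Since $\sigma$ is continuous, it is uniformly Lipschitz in
$\R^2$. The required map is $(y,\zeta)\mapsto S(y,\zeta+\sigma(y))$.
\end{proof}

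We will use the trace inequality of Adams~\cite{Adams}, in the following
form. If a measure $\mu$ in $\R^3$ satisfies
$\mu(B_r)\le Cr^{\frac32}$ for all balls, then
\begin{equation}\label{adams}
\|f\|_{L^{\beta}(\mu)}\lesssim\|\nabla f\|_{L^{\alpha}(\R^3)},\qquad
f\in C_c^\infty,\quad\frac32<\alpha<3,\quad\beta=\frac{3\alpha}{2(3-\alpha)} .
\end{equation}
Let $B_*$ be a fixed open ball, centered at the origin, which contains
$\bar D\times\{0\}$.

\begin{lemma}
For $\psi\in\dot H^1(\Omega)$ and $\Psi=\psi\circ T_s$ we have
\begin{equation}\label{trace}
\|\psi\|_{L^2(\partial K)}\lesssim\|\Psi\|_{W^{1,\frac74}(\Sigma\cap B_*)}\lesssim\|\psi\|_s .
\end{equation}
\end{lemma}

\begin{proof}
On each of the two sheets of $\partial K$ we have $dS\approx dy$ in
Case B, and $dS\approx a^{-\frac12}dy$ in Case A, where
$a\approx\operatorname{dist}(\cdot,\partial D)$. So the part of
$\partial K$ over a disc of radius $r$ has area $O(r^{\frac32})$. By
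Lemma~\ref{coord}(ii), the pullback of $dS$ to either face of
$\bar D\times\{0\}$ satisfies the hypothesis of \eqref{adams}, uniformly
in $s$. We apply \eqref{adams} with $\alpha=\frac74$,
$\beta=\frac{21}{10}$ to a cutoff of the even extension of
$\Psi|_{\R^3_\pm}$. This gives the first bound. The second follows from
H\"older's inequality, the Sobolev inequality in $\R^3_\pm$, and
Lemma~\ref{coord}(i).
\end{proof}

\section{A vector field bound and the local energy}\label{s:le}

By \eqref{div} and \eqref{vq}, the function $q=q_s$ solves
\begin{equation}\label{var}
b_s(q,\psi)=\ell_s(\psi):=(1+s^2)\int_{\partial K}(U\cdot n)\psi\,dS,
\qquad\psi\in\dot H^1(\Omega),
\end{equation}
where
\[
b_s(q,\psi)=\int_\Omega s\nabla_yq\cdot\nabla_y\psi+(s+s^{-1})\partial_zq\,\partial_z\psi\,dx
-\int_\Omega dq\wedge d\psi\wedge dz .
\]
Since $b_s(\psi,\psi)\approx\|\psi\|_s^2$, the bound \eqref{trace} gives
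\begin{equation}\label{apriori}
\|q_s\|_s+\|q_s\|_{L^2(\partial K)}\lesssim1 .
\end{equation}
In the stretched coordinates the skew part of $b_s$ has coefficients of
size $s^{-1}$. They become bounded if $z$ is replaced by a Lipschitz
function $f(y)$, because
\begin{equation}\label{wedge}
|dq\wedge d\psi\wedge df|\le|\nabla f|\,\big(|\partial_zq||\nabla_y\psi|+|\nabla_yq||\partial_z\psi|\big).
\end{equation}
We therefore write $z=m_\pm(y)+\omega$ in $\Omega_\pm$, and estimate the
contribution of $\omega$ separately.

\begin{lemma}\label{rim}
For all $\psi\in\dot H^1(\Omega)$ we have
\[
\Big|\int_\Omega dq_s\wedge d\psi\wedge d\omega\Big|\lesssim\|\psi\|_{L^2(\partial K)} .
\]
\end{lemma}

\begin{proof}
In Case B the function $\omega$ vanishes on $\partial\Omega_\pm$, so the
integral is zero by Stokes' theorem and density. In Case A we commute the
equation with a vector field tangent to $\partial K$. Let $\theta_t$ be
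the flow of $J\nabla a$ in $\R^2$, and let
\[
\Theta_t(y,z)=\big(\theta_ty,\ z+m(\theta_ty)-m(y)\big).
\]
This flow preserves volume, $a$ and $\omega$, and hence also $K$. It is
the identity for large $|y|$. We write $\psi^t=\psi\circ\Theta_t$. For
$|t|\le1$ we have
\[
\partial_z\psi^t=(\partial_z\psi)^t,\qquad
\nabla_y\psi^t=\big((I+O(t))\nabla_y\psi+O(t)\partial_z\psi\big)^t .
\]
In particular $\|\psi^t\|_s\approx\|\psi\|_s$. Further,
$z\circ\Theta_{-t}-z=m\circ\theta_{-t}-m$ is a function of $y$ with
gradient $O(t)$. A change of variables and \eqref{wedge} then show that
\[
|b_s(q^t,\psi^t)-b_s(q,\psi)|\lesssim|t|\,\|q\|_s\|\psi\|_s .
\]
A change of variables on the smooth surface $\partial K$ gives
$|\ell_s(\psi^t)-\ell_s(\psi)|\lesssim|t|\|\psi\|_{L^2(\partial K)}$.
From \eqref{var}, \eqref{trace} and \eqref{apriori} we obtain
\[
b_s(q^t-q,\psi^t)=b_s(q^t,\psi^t)-b_s(q,\psi)+\ell_s(\psi)-\ell_s(\psi^t)
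=O(|t|\,\|\psi^t\|_s).
\]
We choose $\psi$ so that $\psi^t=q^t-q$, and conclude that
\begin{equation}\label{diffq}
\|q^t-q\|_{L^2(\partial K)}\lesssim\|q^t-q\|_s\lesssim|t| .
\end{equation}

By density we may now assume that $\psi\in C_c^\infty(\R^3)$. Let
$q_\pm(y)$ and $\psi_\pm(y)$ be the traces on the sheets $z=h_\pm(y)$.
The measure $d\nu=dy/(2\sqrt a)$, placed on both sheets, is invariant
under $\Theta_t$ and is comparable to $dS$. Since $\omega=\pm\sqrt a$ on
the sheets, Stokes' theorem gives
\[
\int_\Omega dq\wedge d\psi\wedge d\omega=\sum_\pm\int_Dq_\pm\{a,\psi_\pm\}\,d\nu
=\lim_{t\to0}\int_{\partial K}\frac{q^{-t}-q}{t}\,\psi\,d\nu .
\]
The conclusion follows from \eqref{diffq}.
\end{proof}

\begin{proposition}[Local energy bound]\label{le}
There is $\gamma\in(0,\frac12]$ so that
\[
N(s)\lesssim s^\gamma,\qquad0<s\le s_0 .
\]
\end{proposition}

\begin{proof}
Let $Q=q_s\circ T_s$. In \eqref{var} we move the term in
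Lemma~\ref{rim} to the right, and change coordinates. By \eqref{wedge}
and Lemma~\ref{coord}(i) this gives
\[
\int_\Sigma M\nabla Q\cdot\nabla\Psi=\ell(\Psi)
\]
for all $\Psi\in H^1(\Sigma)$. Here $M$ is a real measurable matrix which
is uniformly bounded and has uniformly positive symmetric part. By
Lemma~\ref{rim} and \eqref{trace} we have
$|\ell(\Psi)|\lesssim\|\Psi\|_{W^{1,\frac74}(\Sigma\cap B_*)}$. Hence, by
the Hahn-Banach theorem,
\[
\ell(\Psi)=\int_\Sigma f_0\Psi+f_1\cdot\nabla\Psi,\qquad
\|f\|_{L^{\frac73}}\lesssim1,
\]
where $f=(f_0,f_1)$ vanishes outside $B_*$.

We next prove an estimate of the type of Meyers~\cite{Meyers} in the slit
domain. Let $B_r$ be any ball of radius $r\le1$. We claim that there is a
function $\bar Q$, locally constant in $B_{2r}\cap\Sigma$, so that
\begin{equation}\label{sp}
\|Q-\bar Q\|_{L^2(B_{2r})}\lesssim\|\nabla Q\|_{L^{\frac65}(B_{6r})}.
\end{equation}
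If $B_{2r}$ misses the plane $\{\zeta=0\}$, this is the
Sobolev-Poincar\'e inequality. Otherwise, let $B'$ be the ball of radius
$4r$ centered at the projection on this plane of the center of $B_r$.
Then $B_{2r}\subset B'\subset B_{6r}$. We apply the Sobolev-Poincar\'e
inequality in the two halves of $B'$, where $Q$ has averages
$\bar Q_\pm$. If $B_{2r}\cap\{\zeta=0\}\subset\bar D\times\{0\}$, we take
$\bar Q=\bar Q_\pm$ in $\R^3_\pm$. If not then, since $D$ is Lipschitz,
the two traces of $Q$ agree on a subset of $B'\cap\{\zeta=0\}$ of area
$\gtrsim r^2$. The $W^{1,1}$ trace inequality then gives
\[
|\bar Q_+-\bar Q_-|\lesssim r^{-2}\|\nabla Q\|_{L^1(B')}
\lesssim r^{-\frac32}\|\nabla Q\|_{L^{\frac65}(B')},
\]
and we take $\bar Q=\bar Q_+$. This proves \eqref{sp}.

We test the equation with $\eta^2(Q-\bar Q)$, where $\eta$ is a cutoff
between $B_r$ and $B_{2r}$. By \eqref{sp} we obtain
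\[
r^{-3}\int_{B_r}|\nabla Q|^2\lesssim
\Big(r^{-3}\int_{B_{6r}}|\nabla Q|^{\frac65}\Big)^{\frac53}+r^{-3}\int_{B_{6r}}|f|^2 .
\]
By the lemma of Gehring and Giaquinta-Modica
\cite[Chapter V]{Giaquinta}, these reverse H\"older inequalities imply
that for some $\alpha\in(2,\frac73]$, independent of $s$, and for all
unit balls,
\[
\|\nabla Q\|_{L^\alpha(B_1)}\lesssim\|\nabla Q\|_{L^2(B_6)}+\|f\|_{L^\alpha(B_6)} .
\]
We cover the layer $\{|\zeta|\le Cs\}$ with unit balls of bounded
overlap. Only boundedly many of the balls $B_6$ meet $B_*$. By
Lemma~\ref{coord}, H\"older's inequality and \eqref{apriori},
\[
N(s)\lesssim\int_{|\zeta|\le Cs}|\nabla Q|^2\lesssim
s^{1-\frac2\alpha}\sum\|\nabla Q\|_{L^\alpha(B_1)}^2\lesssim s^{1-\frac2\alpha}.
\qedhere
\]
\end{proof}

\section{The limit at zero frequency}\label{s:zero}

Proposition~\ref{le} concerns only real $s$. We now show that it forces
$P^s$ to converge as $s\to0$, with a rate which holds on average
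arbitrarily close to the imaginary axis.

\begin{proposition}\label{holder}
The limit $P=\lim_{r\to0^+}P^r$ exists in
$\dot H^{\frac12}\times\dot H^{\frac12}$. For small $r>0$ we have
\begin{equation}\label{avg}
\frac1r\int_{-r}^r\|P^{\e+i\lambda}-P\|^2\,d\lambda\lesssim r^\gamma,\qquad0<\e\le r .
\end{equation}
\end{proposition}

\begin{proof}
We work in the half-disc $\{\Re s>0,\ |s|<\frac12\}$, where $\|P^s\|$ is
bounded by \eqref{unif}. For a constant $C$ we set
\[
Y(s)=\Re\big(Z(s)+Cs^{\frac12}\big)-\|P^s\|^2 .
\]
By \eqref{flux} we have $Y(s)=N(s)+C\,\Re (s^{\frac12})+O(|s|^2)$. Since
$\Re (s^{\frac12})\gtrsim|s|^{\frac12}$, we can fix $C$ so that $Y\ge0$
in the half-disc. By Proposition~\ref{le}, $Y(r)\lesssim r^\gamma$ for
small $r>0$. For such $r$ consider the function
\[
H_r(s)=Y(s)+\|P^s-P^r\|^2
=\Re\big(Z(s)+Cs^{\frac12}-2(P^s,P^r)\big)+\|P^r\|^2 .
\]
The second expression shows that $H_r$ is harmonic. The first shows that
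\[
H_r(s)\ge\|P^s-P^r\|^2,\qquad H_r(r)\lesssim r^\gamma .
\]
By Harnack's inequality $H_r\lesssim r^\gamma$ on $[r/2,3r]$. In
particular $\|P^{r'}-P^r\|\lesssim r^{\frac\gamma2}$ for
$r/2\le r'\le r$. Dyadic summation shows that the limit $P$ exists, and
that $\|P^r-P\|\lesssim r^{\frac\gamma2}$.

Now consider the square $\{\e<\Re s<\e+4r,\ |\Im s|<2r\}$. Its harmonic
measure, seen from the center, has density $\gtrsim r^{-1}$ on the middle
half of the left side. As $H_r\ge0$, it follows that
\[
\frac1r\int_{-r}^r\|P^{\e+i\lambda}-P^r\|^2d\lambda
\le\frac1r\int_{-r}^rH_r(\e+i\lambda)\,d\lambda\lesssim H_r(\e+2r)\lesssim r^\gamma .
\]
This implies \eqref{avg}.
\end{proof}

\begin{proposition}\label{limit}
a) The limit $P$ belongs to $\cH$ and solves \eqref{column}. With $RU$ as
in \eqref{res}, we have
\begin{equation}\label{abel}
\lim_{s\to0^+}\int_{\partial K}q_s\,n\,dS=RU,\qquad RU\cdot U=\|P\|^2 .
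\end{equation}
b) The problem \eqref{column} has at most one solution in $\cH$. In
particular $P$ does not depend on $L$.
\end{proposition}

\begin{proof}
a) Let $s\to0$ through real values. By \eqref{apriori} we have
$\|\partial_zq_s\|_{L^2}^2\lesssim s$. Integrating along vertical
segments in $\Omega^L$ we obtain
\[
\|P^s_+-P^s_-\|_{L^2(\R^2\setminus D)}^2+
\sum_\pm\|q_s(\cdot,h_\pm)-P^s_\pm\|_{L^2(D)}^2\lesssim s .
\]
Hence $P\in\cH$, and the traces of $q_s$ on the two sheets converge to
$P_\pm$ in $L^2(D)$. By \eqref{apriori} they also converge weakly in
$L^2(\partial K)$. Since $n\,dS=\pm(-\nabla h_\pm,1)\,dy$, this gives the
first part of \eqref{abel}. The second part follows from \eqref{flux} and
Proposition~\ref{le}.

Given a test pair, let $\psi=\chi(z)\psi_\pm(y)$ in $\Omega_\pm$, where
$\chi\in C_c^\infty(\R)$ equals $1$ in $[-L,L]$. This function is smooth
in $\Omega$ up to the boundary. We insert it in the relation \eqref{div}
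for $v_s$. The regions $\{\pm z>L\}$ contribute
\[
-(1+s^2)^{-\frac12}\sum_\pm\la\Lambda P_\pm^s,\psi_\pm\ra .
\]
By \eqref{vq} the contribution of $\Omega^L$ is
\[
\frac1{1+s^2}\int_{\Omega^L}-\nabla_yq_s\cdot J\nabla_y\psi-s\nabla_yq_s\cdot\nabla_y\psi\,dx .
\]
The second term here is $O(s^{\frac12})$, by \eqref{apriori}. The field
$J\nabla_y\psi$ is horizontal and divergence free, so the integral of the
first term is
\[
\int_{\partial K}q_s\,n\cdot J\nabla_y\psi\,dS\ \longrightarrow\
\sum_\pm\pm\int_DP_\pm\{h_\pm,\psi_\pm\}\,dy .
\]
In the limit \eqref{div} becomes \eqref{weak}.

b) For $f,g\in C_c^\infty(\R^2)$, with harmonic extensions $\tilde f$,
$\tilde g$ to $\R^3_+$, we have
\[
\int_{\R^2}f\{m_\pm,g\}\,dy=-\int_{\R^3_+}d\tilde f\wedge dm_\pm\wedge d\tilde g .
\]
Thus the left side extends to a bounded antisymmetric form on
$\dot H^{\frac12}$. It follows that
\[
b(P,\psi)=\sum_\pm\Big(\la\Lambda P_\pm,\psi_\pm\ra\mp\int_{\R^2}P_\pm\{m_\pm,\psi_\pm\}\,dy\Big)
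\]
defines a bounded form on $\cH$, with $b(P,P)=\|P\|^2$. For a test pair
$\psi$, the parts of the two integrals over $\R^2\setminus D$ cancel.
Hence, by \eqref{split}, a solution $P$ with $U=0$ satisfies
\begin{equation}\label{hom}
b(P,\psi)=\sum_\pm\int_DP_\pm\{k,\psi_\pm\}\,dy
\end{equation}
for all test pairs. In Case B we have $k=0$, and $P=0$ by density.

In Case A we regularize along the flow $\theta_t$ from the proof of
Lemma~\ref{rim}. This flow preserves the class of test pairs and the
measure $d\nu=dy/(2\sqrt a)$ in $D$. By interpolation between $L^2$ and
$\dot H^1$, it acts as a strongly continuous group on $\cH$. Let
$\eta_\delta$ be an even, compactly supported approximate identity in
$\R$, and set $M_\delta\psi=\int\eta_\delta(t)\,\psi\circ\theta_t\,dt$.
Then \eqref{hom} gives
\[
b(P,M_\delta\psi)=-\sum_\pm\int\eta_\delta'(t)\int_DP_\pm\,(\psi_\pm\circ\theta_t)\,d\nu\,dt .
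\]
By \eqref{adams} with $\alpha=2$ we have
$\dot H^{\frac12}\subset L^2(D,\nu)$. So both sides are continuous in
$\psi\in\cH$, and we may take $\psi=P$. The inner integral is then even
in $t$, while $\eta_\delta'$ is odd. Thus $b(P,M_\delta P)=0$. Letting
$\delta\to0$ we get $P=0$.
\end{proof}

\section{Conclusion}

\subsection{The convergence of the flow}
We use a Tauberian argument of the type introduced by
Ingham~\cite{Ingham}. Let $g\in C_c^\infty(\Omega;\R^3)$, and choose $L$
so that $g$ is supported in $\Omega^L$. We set
\[
f(t)=\la u(t)-u_\infty,g\ra,\qquad
\Phi(s)=s\int_0^\infty e^{-st}f(t)\,dt=\la v_s-u_\infty,g\ra .
\]
The function $f$ is defined for all real $t$, and grows at most linearly.
We need to show that $f(t)\to0$ as $t\to+\infty$.

By a partition of unity we may assume that $g$ is supported in one of the
sets $O_\pm$. Then $\operatorname{supp}g+\Gamma_\pm$ misses $K$ if
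$\lambda_0$ is small. Lemma~\ref{visible}, \eqref{unif} and \eqref{uinf}
give
\[
|\Phi(s)|\lesssim\|P^s-P\|+|s|^{\frac12}
\]
in the range \eqref{range}. Let $\delta$ be small and $0<\e\le\delta$. We
apply \eqref{avg} and the Cauchy-Schwarz inequality with
$r=2^j\e\le2\delta$, $j\geq 0$, to obtain
\begin{equation}\label{dini}
\int_{-\delta}^\delta\frac{|\Phi(\e+i\lambda)|}{|\e+i\lambda|}\,d\lambda
\lesssim\sum_r\frac1r\int_{-r}^r|\Phi(\e+i\lambda)|\,d\lambda
\lesssim\sum_rr^{\frac\gamma2}\lesssim\delta^{\frac\gamma2}.
\end{equation}

Let $\eta$ be a Schwartz function whose Fourier transform satisfies
$0\le\hat\eta\le1$, is supported in $(-\delta,\delta)$, and equals $1$
near $0$. We decompose
\[
f=(f-\eta*f)+\eta*(1_{t<0}f)+\eta*(1_{t>0}f).
\]
By \eqref{ac} the first term equals
\[
\int e^{i\lambda t}\,\frac{1-\hat\eta(\lambda)}{i\lambda}\,\varrho(\lambda)\,d\lambda ,
\]
which tends to zero by the Riemann-Lebesgue lemma. The second term tends
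to zero as $t\to+\infty$ because $\eta$ decays rapidly. The third term
equals
\[
\lim_{\e\to0}\eta*(1_{t>0}e^{-\e t}f)
=\lim_{\e\to0}\frac1{2\pi}\int e^{i\lambda t}\hat\eta(\lambda)
\frac{\Phi(\e+i\lambda)}{\e+i\lambda}\,d\lambda ,
\]
and by \eqref{dini} it is $O(\delta^{\frac\gamma2})$, uniformly in $t$.
Since $\delta$ is arbitrary, $f(t)\to0$. This proves the first part of
\eqref{conv}.

\subsection{The convergence of the force}
In \eqref{force}, the term $\la\partial_tu,g_1\ra$ tends to zero by
\eqref{ac}, and we have just shown that $\la u,g_2\ra$ converges. Hence
$F(t)$ has a limit. This must agree with its Abel limit, which by
\eqref{abel} is
\[
\lim_{s\to0^+}s\int_0^\infty e^{-st}F(t)\,dt
=-\lim_{s\to0^+}\int_{\partial K}(q_s+s\phi)\,n\,dS=-RU .
\]
The asymptotics of the energy follow, as \eqref{euler} and \eqref{div}
give $\frac{d}{dt}\frac12\|u\|_{L^2}^2=-F\cdot U$.

Finally, suppose that $P=0$. Then \eqref{weak} shows that $U\cdot n=0$
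almost everywhere on $\partial K$, so
$|K||U|^2=\int_{\partial K}(U\cdot n)(U\cdot x)\,dS=0$. Together with
Proposition~\ref{limit}, this completes the proof of Theorem~\ref{main}.

\subsection{The axial drag}
We now prove Corollary~\ref{drag}. Let $w$ be the maximizer of
$2\int f\,dy-\la\Lambda f,f\ra$ among the real functions
$f\in\dot H^{\frac12}$ which vanish outside $D$. Then
$\la\Lambda w,f\ra=\int f\,dy$ for all such $f$, and the maximum equals
$\int w\,dy$. Take $U=e_3$ and $P^*=(w,-w)$. By \eqref{res} and
\eqref{abel},
\[
\|P\|^2=R_{33}=\int_D(P_+-P_-)\,dy=(P,P^*),\qquad\|P^*\|^2=2\int w\,dy .
\]
Therefore
\begin{equation}\label{defect}
R_{33}=2\int w\,dy-\|P-P^*\|^2 .
\end{equation}
Replacing $f$ by the symmetric decreasing rearrangement of $|f|$ does not
increase $\la\Lambda f,f\ra$, see \cite[Lemma 7.17]{LL}. So among shadows
of a given area, $\int w\,dy$ is largest for the disc. For the disc
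$\{|y|<r\}$ one has the classical formula
$w=\frac2\pi(r^2-|y|^2)_+^{1/2}$, and $\int w\,dy=\frac43r^3$. This
proves the inequality in the corollary.

Suppose that $D$ is this disc. By \eqref{defect}, equality holds exactly
when $P^*$ satisfies \eqref{weak}, that is when
\[
\sum_\pm\int_Dw\{h_\pm,\psi_\pm\}\,dy=0
\]
for all test pairs. If $h_\pm$ are radial then each integrand is a radial
function times an angular derivative, and the condition holds.
Conversely, the condition implies that $\{h_\pm,w\}=0$ in $D$. As $w$ is
radial and $\nabla w\ne0$ in $D\setminus\{0\}$, both $h_+$ and $h_-$ are
radial. The corollary is proved.

\subsection{The sphere}
As a check we compute $R$ for the unit ball, where $h_\pm=\pm k$ with
$k=(1-|y|^2)_+^{1/2}$. We already know that $R_{33}=\frac83$. For
horizontal $U$ we try $P_+=P_-$ with
$\Lambda P_\pm=\frac4\pi\,(\xi\cdot y)\,k^{-1}1_D$, where $\xi\in\R^2$.
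The classical formula for the potential of this density gives
$P_\pm=\xi\cdot y$ in $D$. Then $\{k,P_\pm\}=(J\xi\cdot y)/k$, and
\eqref{column} reduces to $(\frac4\pi+J)\xi=U'$. By \eqref{res},
\[
RU=|K|\,\xi=\frac{16\pi^2}{3(16+\pi^2)}\,U-\frac{4\pi^3}{3(16+\pi^2)}\,JU .
\]
In our units these are the drag and the lift found by
Stewartson~\cite{St53}.

\end{document}
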